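\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\vol}{vol}
\newcommand{\A}{\mathbb A}
\newcommand{\Q}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\fr}[1]{\mathfrak{#1}}
\newcommand{\cQ}{\mathcal Q}

\begin{document}

\title{Automorphic representations with prescribed ramification for unitary groups of varying rank and base field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
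Let $G$ be the unitary group of a totally definite hermitian space of dimension $n\ge3$ over a CM field, and let $\tau$ be an irreducible representation of a maximal compact subgroup $K$ of $G(\A)$, trivial on the roots of unity. We prove that the multiplicity of $\tau$ in the space of automorphic forms is asymptotic to the mass of $K$ times $\dim\tau$, as the field, the rank, $G$, $K$ and $\tau$ all vary. Thus, up to isomorphism and twisting, only finitely many types fail to occur among all these groups together. In large rank, every type occurs over every field.
\end{abstract}

\section{Introduction}

Suppose that a weight and an inertial class at each finite place are given. Is there an automorphic representation with these local invariants and no further ramification? Weinstein \cite{Weinstein} showed that for Hilbert modular forms over a fixed field the answer is yes, apart from finitely many twist classes. Conley \cite{Conley} obtained the analogous statement for a fixed definite unitary group of prime rank, with supercuspidal classes at split places. These results allow each group to have its own exceptions. We show that the exceptions for all definite hermitian spaces of dimension at least three, and for all types, form a single finite list.

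\subsection{Local Theory}

The method of \cite{Weinstein,Conley} is to bound the character of a type at a fixed element of finite order. The constants depend on the element, and the method gives nothing for small types on a varying group. Our local problem is a different one: we bound the volume of the intersection of a conjugacy class with a compact subgroup. Theorem~\ref{th:local} gives a bound that is exponential in the dimension of the class, with an absolute base. It holds over every $p$-adic field, however wildly ramified, and it improves to a negative power of the residue cardinality at tame places where the subgroup is not hyperspecial. Characters are then needed for only finitely many groups. We estimate them without using any construction of types.

\subsection{Global Theory}

Let $F$ be a totally real field of degree $d$ and discriminant $\Delta$, with adele ring $\A$. Let $E/F$ be a CM extension and $\mu_E$ its group of roots of unity. Let $V$ be a totally definite hermitian space over $E$ of dimension $n\ge3$, and put $G=\mathrm U(V)$. Choose any maximal compact subgroup $K=\prod_vK_v$ of $G(\A)$; in particular $K_v=G(F_v)$ for $v\mid\infty$. The scalar group $\mu_E$ is contained in $K$.

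\begin{definition}
A \emph{global type} is an irreducible continuous representation $\tau=\bigotimes_v\tau_v$ of $K$ that is trivial on $\mu_E$. Two global types are \emph{twists} of one another if they differ by a character that factors through the determinant.
\end{definition}

Let $m(\tau)$ be the multiplicity of $\tau$ in the space of automorphic forms on $G(F)\backslash G(\A)$. For $g\in G(\A)$, the group
\[ K_g=g^{-1}G(F)g\cap K \]
is finite, and its scalar elements form $\mu_E$. Let $R$ be a set of representatives for the finite set $G(F)\backslash G(\A)/K$. Mackey's formula gives
\begin{equation}\label{eq:mackey}
m(\tau)=\sum_{g\in R}\dim\tau^{K_g}=\sum_{g\in R}\frac1{\#K_g}\sum_{x\in K_g}\Tr\tau(x).
\end{equation}
Call $g$ \emph{rigid} if $K_g=\mu_E$. Define the mass $M(K)$ and the quantity $\varepsilon(K)$ by
\[ M(K)=\sum_{g\in R}\frac1{[K_g:\mu_E]},\qquad
\varepsilon(K)=\frac{\#\{g\in R: g\text{ is not rigid}\}}{M(K)}. \]
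By \eqref{eq:mackey}, every global type satisfies
\begin{equation}\label{eq:error}
\left|\frac{m(\tau)}{M(K)\dim\tau}-1\right|\le\varepsilon(K).
\end{equation}

Write $q_v$ for the residue cardinality at $v$. Let $\cQ$ be the product of the $q_v$ over the finite places at which $K_v$ is not hyperspecial; these include the places ramified in $E$. Finally, put $\rho=n\Delta^{1/(2d)}$.

\subsection{Main Theorem}

In the following statements $F$, $E$, $n\ge3$, $V$ and $K$ all vary. An isomorphism of pairs $(G,K)$ is an isomorphism of base fields and of algebraic groups that matches the compact subgroups.

\begin{theorem}\label{th:main}
Let $\epsilon>0$. Up to isomorphism and twisting, only finitely many triples $(G,K,\tau)$ satisfy
\[ \left|\frac{m(\tau)}{M(K)\dim\tau}-1\right|>\epsilon. \]
In particular, only finitely many have $m(\tau)=0$.
\end{theorem}

Most of the work lies in the next result.

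\begin{theorem}\label{th:rigid}
\begin{enumerate}
\item There is an effectively computable absolute constant $\rho_0$ such that $\varepsilon(K)\le\rho^{-nd/4}\cQ^{-1/16}$ whenever $\rho\ge\rho_0$.
\item For every $\epsilon>0$, only finitely many pairs $(G,K)$, up to isomorphism, have $\varepsilon(K)>\epsilon$.
\end{enumerate}
\end{theorem}

So there are no exceptional types at all once one of $n$, $d$, $\Delta$ or $\cQ$ exceeds an absolute constant. In that range a rigid class exists, and hence the spaces of algebraic modular forms are nonzero for arbitrary nonzero coefficient modules on which $\mu_E$ acts trivially. This includes all such Serre weights, in every characteristic.

To return to the opening question, define a \emph{prescription} to be a group $G$ as above, irreducible representations $\xi_v$ of $G(F_v)$ for $v\mid\infty$, and inertial classes $\fr s_v$ for $v\nmid\infty$, almost all unramified. We require that the product of the central characters be trivial on $\mu_E$, which is clearly necessary. We also require that each $\fr s_v$ admit a type. This is automatic at split places \cite{BK} and at places of odd residue characteristic \cite{MS}; for the remaining places see the recent preprint \cite{Types}.

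\begin{corollary}\label{cor:inertia}
For all prescriptions outside finitely many classes under isomorphism and twisting, there is an automorphic representation $\pi$ of $G(\A)$ with $\pi_v\cong\xi_v$ for $v\mid\infty$ and $\pi_v\in\fr s_v$ for $v\nmid\infty$. It can be taken unramified wherever $G$ and $\fr s_v$ are unramified.
\end{corollary}

\begin{proof}
Where $G$ and $\fr s_v$ are unramified, take $K_v$ hyperspecial and $\tau_v=1$. At the other finite places choose a type $(J_v,\lambda_v)$, a maximal compact subgroup $K_v\supset J_v$, and an irreducible $\tau_v\subset\Ind_{J_v}^{K_v}\lambda_v$. At infinity take $\tau_v=\xi_v$. The result is a global type $\tau$, and any automorphic representation containing $\tau$ has the required properties. Since $(G,K,\tau)$ determines the prescription, Theorem~\ref{th:main} applies.
\end{proof}

The hypothesis $n\ge3$ is necessary. Let $V$ be the rational Hamilton quaternions, regarded as a hermitian plane over any of its infinitely many imaginary quadratic subfields. Let $K$ contain the norm one units of the completed Hurwitz order. All maximal orders are conjugate, so each $K_g$ contains a binary tetrahedral group. Therefore the three-dimensional adjoint representation at infinity gives a type with $m(\tau)=0$ for every one of these fields.

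For a fixed group, the closest earlier results besides \cite{Weinstein,Conley} are those of Chenevier and Clozel \cite{CC} and Shin \cite{Shin}, and the work of Kim, Shin and Templier \cite{KST} on supercuspidal families. For varying groups, Borel and Prasad \cite{BP} proved finiteness theorems for covolumes and class numbers. A large class number does not imply that a given type occurs, since all the $K_g$ might be large. The idea of bounding the mass of the lattices with extra automorphisms goes back to Biermann \cite{Biermann} and Bannai \cite{Bannai}, who worked over fixed fields. Theorem~\ref{th:rigid} is also a definite analogue, with varying rank, of the Benjamini--Schramm convergence theorems of Fr\k{a}czyk, Hurtado and Raimbault \cite{FHR1,FHR2} for arithmetic quotients of a fixed symmetric space. We take from \cite{FHR1} the idea of using Breuillard's height gap in large degree.

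Several questions remain. We do not treat the unitary groups of division algebras, which \cite{Conley} allows, or groups that are noncompact at infinity. We count representations with their automorphic multiplicities. Finally, we have not determined the finite list of exceptions.

Throughout, $C$ denotes an effectively computable absolute constant that may change from line to line.

\section{Elements of finite order}\label{sec:finite}

\subsection{Definition of the classes}

Let $\gamma\in G(F)$ be a nonscalar element whose order is a power of a prime $\ell$. Let $P\in E[x]$ be its characteristic polynomial. The letter $P$ will always denote a polynomial obtained in this way. Let $\zeta_1,\dots,\zeta_n$ be its roots, and let $m_1\ge\dots\ge m_r$ be the multiplicities of the distinct roots. Put
\[ b=b(P)=n-m_1,\qquad N=\#\{i<j:\zeta_i\ne\zeta_j\}. \]
Since $2N=n^2-\sum m_i^2\ge n(n-m_1)$, we have
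\begin{equation}\label{eq:Nb}
nb\le2N,\qquad 1\le r-1\le b\le N,\qquad r(r-1)\le2N.
\end{equation}
A root of unity of degree at most $n$ over $E$ has order at most $8n^2d^2$, because $\varphi(m)\ge\sqrt{m/2}$. Hence the number of $P$ with a given value of $b$ is at most
\begin{equation}\label{eq:countP}
(8n^2d^2)^{2(b+1)}\le C^{nbd}.
\end{equation}

Let $Y\subset G$ be the geometric conjugacy class of $\gamma$. It is a smooth $F$-variety of dimension $2N$ that depends only on $P$. The Lie algebra $\fr g$ of $G$ carries the nondegenerate $F$-valued form
\[ \langle X,X'\rangle=-\Tr(XX'). \]
On a nondegenerate subspace of $\fr g_v=\fr g\otimes F_v$ we use the measure that gives volume $|\det\langle e_i,e_j\rangle|_v^{1/2}$ to the lattice spanned by a basis $(e_i)$, or to the parallelepiped if $v$ is real. This defines Haar measures on $G(F_v)$ and on centralizers. It also defines a measure on $Y(F_v)$, since the tangent space at $y$ is $y\cdot(1-\Ad y)\fr g_v$. On each $G(F_v)$-orbit, the latter measure is $|D|_v$ times the quotient measure, where
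\[ D=\prod_{\zeta_i\ne\zeta_j}(1-\zeta_i/\zeta_j)\in F^\times \]
and the product is over ordered pairs $(i,j)$. Note that $D$ is a unit away from $\ell$. Our local task is to bound
\[ y_v=\vol\bigl(Y(F_v)\cap K_v\bigr). \]

\subsection{A preliminary bound for finite groups}

\begin{lemma}\label{lem:order}
Let $\Gamma\subset G(F)$ be a finite group that properly contains $\mu_E$. Let $\beta$ be the largest value of $b$ among its nonscalar elements of prime power order. Then
\[ \log\#\Gamma\le Cn\log(nd),\qquad [\Gamma:\mu_E]\le Cn^{nd\beta/8}. \]
\end{lemma}

\begin{proof}
By Collins \cite{Collins}, a finite subgroup of $\GL_n(\mathbb C)$ has an abelian subgroup of index at most $C\,(n+1)!$. An abelian subgroup of $\Gamma$ has order at most $(8n^2d^2)^n$. This proves the first bound. Since $\log(nd)\le(1+\log d)\log n$, the second follows when $d\beta$ exceeds an absolute constant.

We may therefore assume that $d$ and $\beta$ are bounded, and then that $n>8\beta$. Let $S$ be a Sylow subgroup of $\Gamma$. Every $s\in S$ has $|\Tr s|\ge n-2\beta$. So the multiplicities $a_\sigma$ of the irreducible constituents of $S$ on $V\otimes_E\mathbb C$ satisfy
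\[ \sum a_\sigma^2\ge(n-2\beta)^2,\qquad \sum a_\sigma\le n. \]
It follows that $a_\sigma\ge n-4\beta>n/2$ for some $\sigma$. This $\sigma$ is one-dimensional and unique, hence defined over $E$. Letting $s$ act by $\sigma(s)^{-1}s$ on the complement of the $\sigma$-isotypic subspace embeds $S/(S\cap\mu_E)$ in $\GL_{4\beta}(E)$. Thus every Sylow subgroup of $\Gamma/\mu_E$ embeds in $\GL_{8\beta d}(\Q)$, and Minkowski's theorem bounds $[\Gamma:\mu_E]$.
\end{proof}

\section{A bound on the volumes of conjugacy classes}

Fix a finite place $v$. Let $\fr o$ be the ring of integers of $F_v$, let $q=q_v$, and let $p$ be the residue characteristic.

\begin{theorem}\label{th:local}
\begin{enumerate}
\item In all cases, $y_v\le4\cdot16^N$.
\item Suppose that $v\nmid2\ell$ and $K_v$ is hyperspecial, with reductive quotient $\bar G$. If $y_v\ne0$, then
\[ y_v\le q^{-2N}[\bar G(\FF_q):\bar H(\FF_q)], \]
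where $\bar H$ is the centralizer of the reduction of a point of $Y(F_v)\cap K_v$.
\item If $v\nmid2\ell$ and $K_v$ is not hyperspecial, then $y_v\le C^bq^{-b/4}$.
\end{enumerate}
\end{theorem}

\subsection{The general case}

We prove (1). As in Oesterl\'e's work \cite{Oesterle}, we bound a $p$-adic volume by a degree.

First we claim that a fibre on $Y$ of an $F_v$-linear map $\End_E(V)\otimes_FF_v\to F_v^{2N}$ has at most $4^{nb}$ isolated points. Over $\bar F_v$ we may identify $G$ with $\GL_n$, and the map becomes linear in the entries of $y$ and $y^{-1}$. Let $\zeta$ be a root of $P$ of multiplicity $m_1$, and let $Z$ be the diagonal $b\times b$ matrix of the other roots. The points of $Y$ are exactly those given by
\[ y^{\pm1}=\zeta^{\pm1}+A(Z^{\pm1}-\zeta^{\pm1})B,\qquad A\in M_{n\times b},\quad B\in M_{b\times n},\quad BA=1. \]
The inverse image of a fibre is thus defined by equations of degree at most two in $2nb$ variables. By B\'ezout's inequality it has at most $2^{2nb}$ irreducible components. The inverse image of each isolated point is a nonempty union of components, which proves the claim.

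Choose an $\fr o$-order $\fr A$ of $\End_E(V)\otimes_FF_v$ containing $K_v$. Let $\vol'$ be the measure on $Y(F_v)\cap K_v$ that gives volume one to each tangent lattice $T_yY\cap\fr A$. We have $y^{-1}(T_yY\cap\fr A)\subset\fr g_v\cap\fr A$, and the form is integral on this lattice. Hence $\vol\le\vol'$.

For an $\fr o$-linear map $\lambda:\fr A\to\fr o^{2N}$, let $U_\lambda$ be the set of $y\in Y(F_v)\cap K_v$ for which $\lambda$ maps $T_yY\cap\fr A$ onto $\fr o^{2N}$. On $U_\lambda$ the map $\lambda$ is \'etale and locally preserves measure. By the claim, $\vol'(U_\lambda)\le4^{nb}\le16^N$. Now choose $\lambda$ at random with respect to Haar measure. Since $T_yY\cap\fr A$ is a direct summand of $\fr A$, any given $y$ lies in $U_\lambda$ with probability
\[ \prod_{j=1}^{2N}(1-q^{-j})>\tfrac14. \]
Fubini's theorem gives (1).

\subsection{The hyperspecial case}

From now on $v\nmid2\ell$. We begin with a computation that serves for both (2) and (3).

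If $v$ splits in $E$, then $K_v\cong\GL_n(\fr o)$, and we let $\fr A\cong M_n(\fr o)\times M_n(\fr o)$ be the corresponding order. Otherwise $K_v$ is the stabilizer of a lattice $\Lambda$ with $\varpi\Lambda^\vee\subset\Lambda\subset\Lambda^\vee$, where $\varpi$ is a uniformizer of $E_v$. We then let $\fr A$ be the order that preserves both $\Lambda$ and $\Lambda^\vee$. In either case $\fr A$ is stable under the adjoint involution $*$, and $K_v=G(F_v)\cap\fr A$. Let $\fr P$ be the radical of $\fr A$, let $\bar G$ be the unitary group of $\fr A/\fr P$ over $\FF_q$, and put $\fr k=\fr g_v\cap\fr A$.

The map $K_v\to\bar G(\FF_q)$ is surjective, because a lift $a\in\fr A$ may be replaced by $a(a^*a)^{-1/2}$. The Cayley transform identifies its kernel with $\fr g_v\cap\fr P$ and preserves measure. So
\[ \vol(K_v)=q^{-\dim\bar G}\,\#\bar G(\FF_q)\,\vol(\fr k). \]
An element $y\in Y(F_v)\cap K_v$ has order prime to $p$, so taking invariants under $y$ is exact. The same formula therefore holds for its centralizer, with $\bar G$ replaced by the centralizer $\bar H$ of the reduction $\bar y$. Moreover $\fr k$ is the orthogonal direct sum of $\fr k^y$ and $\fr m=(1-\Ad y)\fr k$.

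The image of $\fr m\cap\fr P$ in $\fr m\otimes\FF_q$ lies in the radical of the form, and it has dimension
\[ \delta=2N-\dim(\bar G/\bar H). \]
Thus $\vol(\fr m)\le q^{-\delta/2}$, and the $K_v$-conjugacy class of $y$ has volume at most
\begin{equation}\label{eq:orbit}
q^{-\dim(\bar G/\bar H)}\,[\bar G(\FF_q):\bar H(\FF_q)]\;q^{-\delta/2}.
\end{equation}
By the Schur--Zassenhaus theorem, this class is determined by the class of $\bar y$ in $\bar G(\FF_q)$.

If $K_v$ is hyperspecial, then $\bar G$ is $\GL_n$ or $\mathrm U_n$. There is only one possible class, and $\delta=0$. This proves (2).

\subsection{The remaining tame cases}

Now $v$ does not split, and $\bar G$ is the product of the isometry groups of
\[ V_0=\Lambda/\varpi\Lambda^\vee\quad\text{and}\quad V_1=\Lambda^\vee/\Lambda. \]
Reduction is injective on roots of unity of $\ell$-power order. We may therefore regard the $\zeta_i$ as the eigenvalues of $\bar y$ on $V_0\oplus V_1$. We claim that $\delta\ge b/2$.

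Suppose that $E_v/F_v$ is unramified. Then $V_0$ and $V_1$ are hermitian, and both are nonzero. Here $\delta/2$ counts the pairs consisting of an eigenvalue on $V_0$ and a different eigenvalue on $V_1$, with multiplicity. Let $\zeta$ be a most frequent eigenvalue on $V_0$, and let $a_k$ be the number of eigenvalues on $V_k$ other than $\zeta$. Then $a_0+a_1\ge b$. Any eigenvalue on $V_1$ differs from at least $a_0$ of those on $V_0$, and $\zeta$ differs from $a_1$ of those on $V_1$. Hence $\delta\ge2\max(a_0,a_1)\ge b$.

Suppose that $E_v/F_v$ is ramified. Then $V_0$ is orthogonal and $V_1$ is symplectic, so the Lie algebra of $\bar G$ is $\bigwedge^2V_0\oplus\mathrm{Sym}^2V_1$. The multiset of eigenvalues is stable under inversion. With $t=\#\{i:\zeta_i^2\ne1\}$, we obtain
\[ \dim(\bar G/\bar H)\le\#\{i\le j:\zeta_i\zeta_j\ne1\}=N+t/2. \]
If a most frequent eigenvalue is $\pm1$, then $t\le b$. If not, its inverse is equally frequent, and $t\le n\le2b$. In both cases $\delta\ge nb/2-b\ge b/2$, as $n\ge3$. The claim follows.

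The eigenvalues can be distributed between $V_0$ and $V_1$ in at most $2^b$ ways. Each distribution gives at most two semisimple classes, the only further invariant being the discriminant of the fixed space in the orthogonal factor. The group $\bar G$ is a product of at most two, and $\bar H$ of at most $2r$, general linear, unitary, orthogonal or symplectic groups over extensions of $\FF_q$. Such a factor of dimension $k$ over $\FF_q$ has between $q^k/4$ and $4q^k$ points. Summing \eqref{eq:orbit} over the classes proves (3). \qed

\section{The archimedean places}

\begin{proposition}\label{prop:arch}
For $v\mid\infty$ we have $y_v\le\bigl(8\pi\min(1,4e/n)\bigr)^N$.
\end{proposition}

\begin{proof}
With our measure,
\[ \vol\mathrm U(m)=\frac{(2\pi)^{m(m+1)/2}}{\prod_{1\le i<j\le m}(j-i)}. \]
The set $Y(F_v)$ is a single conjugacy class, with centralizer $\prod\mathrm U(m_i)$. Divide $\{1,\dots,n\}$ into intervals of lengths $m_1,\dots,m_r$. Let $\Pi$ be the product of the distances $j-i$ over the $N$ pairs $i<j$ that lie in different intervals. Then $y_v=|D|_v(2\pi)^N/\Pi$. Clearly $|D|_v\le4^N$ and $\Pi\ge1$.

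Each of these pairs contains one of the $b$ indices outside the first interval. So each distance occurs at most $2b$ times, and the $k$th smallest distance is at least $k/(2b)$. By \eqref{eq:Nb},
\[ \Pi\ge\frac{N!}{(2b)^N}\ge\Bigl(\frac N{2eb}\Bigr)^N\ge\Bigl(\frac n{4e}\Bigr)^N.\qedhere \]
\end{proof}

\section{The mean number of automorphisms}

Give $X=G(F)\backslash G(\A)$ its invariant probability measure. The double coset of $g$ has measure $1/(M(K)[K_g:\mu_E])$. Therefore
\begin{equation}\label{eq:epsint}
\varepsilon(K)=\int_{g\text{ not rigid}}[K_g:\mu_E]\,dg.
\end{equation}
Put
\[ \nu(P)=\int_X\#\{y\in Y(F):g^{-1}yg\in K\}\,dg. \]
The nonrigid set has measure at most $\sum_P\nu(P)$, and Lemma~\ref{lem:order} gives
\begin{equation}\label{eq:epssum}
\varepsilon(K)\le C\sum_Pn^{nd\,b(P)/8}\,\nu(P).
\end{equation}

Fix an absolute integer $q_0\ge2$ so large that Theorem~\ref{th:local}(3) gives $2^by_v\le q_v^{-b/8}$ whenever $q_v>q_0$. Let $\Sigma$ be the set of places whose residue characteristic is $\ell$ or is at most $q_0$. A primitive $\ell$th root of unity has degree at most $2n$ over $F$. So every place of $F$ above $\ell$ has ramification index at least $(\ell-1)/(2n)$, and
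\begin{equation}\label{eq:ell}
\sum_{v\mid\ell}\log_\ell q_v\le\frac{2nd}{\ell-1}.
\end{equation}
In particular $\prod_{v\in\Sigma}q_v\le C^{nd}$. Also $\#\Sigma\le(q_0+1)d$.

\begin{proposition}\label{prop:mean}
For $0<\eta\le1/8$ we have $\nu(P)\le\cQ^{-\eta/2}W^N$, where
\[ W=2\cdot128^{\#\Sigma}\,\zeta_F(1+\eta)^7\,\Delta^{-1+\eta/2}\bigl(8\pi C^\eta\min(1,4e/n)\bigr)^d \]
and $C$ is independent of $\eta$.
\end{proposition}

\begin{proof}
Write $E[\gamma]=\prod_iE_i$. Each $E_i$ is obtained from $E$ by adjoining a root of unity, so it is a CM field that is abelian over $F$. Let $F_i$ be its maximal totally real subfield and $t_i=[F_i:F]$; then $\sum t_i=r$. A point of $Y(F)$ decomposes $V$ into hermitian spaces for the extensions $E_i/F_i$. Its centralizer $H$ is the product of the restrictions of scalars of their unitary groups. By Landherr's Hasse principle for hermitian forms, two points of $Y(F)$ that are conjugate under $G(\A)$ are conjugate under $G(F)$.

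Let $\chi$ be the quadratic character of $E/F$. The Artin $L$-function of the character group of $G$ is $L(s,\chi)$. That of $H$ is
\[ L_H(s)=\prod_i\prod_\psi L(s,\chi\psi), \]
where $\psi$ runs over the characters of $\mathrm{Gal}(F_i/F)$. The quotient $L(s)=L_H(s)/L(s,\chi)$ is a product of $r-1$ Hecke $L$-functions of totally odd characters.

The Tamagawa measure of $H$ is $\Delta^{-\dim H/2}L_H(1)^{-1}$ times the product of our local measures, with convergence factors $L_{H,v}(1)$ at the finite places. The same description holds for $G$. A unitary group has Tamagawa number $2$ \cite{Weil}, so that of $H$ is at most $2^r$. Unfold $\nu(P)$ as a sum of orbital integrals over the rational classes in $Y(F)$. Their adelic orbits are disjoint, and $\prod_v|D|_v=1$. Hence
\begin{equation}\label{eq:tamagawa}
\nu(P)\le2^{r-1}\Delta^{-N}L(1)\prod_{v\mid\infty}y_v\prod_{v\nmid\infty}\frac{y_v}{L_v(1)}.
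\end{equation}

We bound the finite factors, using $L_v(1)^{-1}\le2^b$. For $v\in\Sigma$ the factor is at most $128^N$, by Theorem~\ref{th:local}(1). For $v\notin\Sigma$ with $K_v$ not hyperspecial, it is at most $q_v^{-b/8}$. At the other places we use Theorem~\ref{th:local}(2), the formula
\[ q_v^{-n^2}\,\#\bar G(\FF_{q_v})=\prod_{j=1}^n\bigl(1-\chi(v)^jq_v^{-j}\bigr), \]
and its analogue for each of the at most $r$ factors of $\bar H$. The terms with $j=1$ together give exactly $L_v(1)$. The others give at most
\[ \prod_{j\ge2}(1-q_v^{-j})^{-(r+1)}\le(1-q_v^{-2})^{-6b}. \]
Write $\cQ=\cQ_\Sigma\cQ'$, where $\cQ_\Sigma$ is the contribution of $\Sigma$. The product over the finite places in \eqref{eq:tamagawa} is then at most
\begin{equation}\label{eq:finiteprod}
128^{N\#\Sigma}\,\zeta_F(2)^{6b}\,\cQ'^{\,-b/8}.
\end{equation}

It remains to bound $L(1)$. Let $\xi$ be a totally odd character of finite order and conductor $\fr f$, and put $A_\xi=\Delta\,\mathbf N\fr f$. The function $A_\xi^{s/2}\,\Gamma_{\mathbb R}(s+1)^dL(s,\xi)$ is entire and bounded in vertical strips. Apply the functional equation and the Phragm\'en--Lindel\"of principle on $-\eta\le\mathrm{Re}\,s\le1+\eta$. Since $\Gamma_{\mathbb R}(2+\eta)\le\Gamma_{\mathbb R}(2)$, this gives
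\[ |L(1,\xi)|\le A_\xi^{\eta/2}\zeta_F(1+\eta). \]
The relative discriminant of $E/F$ has norm at most $4^d\cQ$. That of $E_i/E$ divides the discriminant of a polynomial of degree $t_i$ whose roots are roots of unity, so it has norm at most $4^{dt_i(t_i-1)}$. By the conductor-discriminant formula and \eqref{eq:Nb}, the product of the $A_\xi$ over our $r-1$ characters is at most $(4^d\Delta\cQ)^b16^{Nd}$. Thus
\begin{equation}\label{eq:Lone}
L(1)\le8^{\eta Nd}\,\Delta^{\eta N/2}\,\cQ^{\eta b/2}\,\zeta_F(1+\eta)^b.
\end{equation}

Finally, $\eta\le1/8$ and $\cQ_\Sigma^b\le C^{nbd}$ imply
\[ \cQ^{\eta b/2}\cQ'^{\,-b/8}\le\cQ^{-\eta b/2}\cQ_\Sigma^{\eta b}\le\cQ^{-\eta/2}C^{\eta Nd}. \]
Substituting \eqref{eq:finiteprod}, \eqref{eq:Lone} and Proposition~\ref{prop:arch} into \eqref{eq:tamagawa} completes the proof.
\end{proof}

Taking $\eta=1/8$, and using $\zeta_F(9/8)\le\zeta(9/8)^d$ and $\#\Sigma\le Cd$, we find
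\begin{equation}\label{eq:crude}
\nu(P)\le(C/\rho)^{Nd}\,\cQ^{-1/16}.
\end{equation}

\section{Fields of large degree}

The bound \eqref{eq:crude} is not enough by itself, since there are infinite towers of totally real fields of bounded root discriminant. This section treats such fields.

\begin{proposition}\label{prop:degree}
Along any sequence of pairs $(G,K)$ with $n$ fixed and $d\to\infty$, we have $\varepsilon(K)\to0$.
\end{proposition}

It suffices to show that every such sequence has a subsequence on which this holds. We may therefore assume that we are in one of the following two cases.

\subsection{The case of large local degrees}

Suppose that for every prime $p$ the least degree $[F_v:\Q_p]$ with $v\mid p$ tends to infinity. Then the number of places above each fixed $p$ is $o(d)$. Together with \eqref{eq:ell}, this shows that $\#\Sigma=o(d)$ uniformly in $P$. By dominated convergence over $p$, it also shows that $\log\zeta_F(1+\eta)=o(d)$ for each fixed $\eta>0$.

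Odlyzko's unconditional bound \cite{Odlyzko} states that $\Delta^{1/d}\ge60$ for all totally real fields of sufficiently large degree. Since $8\pi/60<1/2$, we can choose $\eta$ with
\[ 8\pi C^\eta\,60^{-1+\eta/2}<\tfrac12. \]
Proposition~\ref{prop:mean} then gives $\nu(P)\le2^{-d}$ for all $P$, once $d$ is large. The number of $P$ and the orders of the $K_g$ are bounded by polynomials in $d$, by \eqref{eq:countP} and Lemma~\ref{lem:order}. So $\varepsilon(K)\to0$ by \eqref{eq:epsint}.

\subsection{The case of a place of bounded degree}

Suppose that each $F$ has a place $v$ above a fixed prime, of bounded local degree. Passing to a subsequence, we may assume that $F_v$, $E_v$, $V_v$ and $K_v$ do not vary. The compact $p$-adic Lie group $K_v$ has finitely many conjugacy classes of finite subgroups, and every $K_g$ embeds in it. By \eqref{eq:epsint}, it is enough to show that the measure of the nonrigid set tends to zero. Suppose instead that it is at least some $\theta>0$ along a subsequence.

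We will contradict the following theorem of Breuillard \cite{Breuillard}. For a finite set $S\subset\GL_n(E)$, put
\[ h(S)=\frac1{[E:\Q]}\sum_wd_w\log^+\max_{s\in S}\|s\|_w,\qquad \hat h(S)=\lim_{k\to\infty}\frac{h(S^k)}k. \]
Here $w$ runs over the places of $E$, $d_w$ is the local degree over $\Q$, and $\|\cdot\|_w$ is the operator norm. Then there is $c_n>0$, depending only on $n$, such that $\hat h(S)\ge c_n$ whenever $S$ generates a strongly irreducible group that is not virtually solvable. Our construction of $S$ is a finite version of the Borel density theorem for invariant random subgroups; compare \cite{GL}.

Let $\fr s\subset\fr g_v$ be the subspace of trace zero, of dimension $t=n^2-1$, and let $\varpi$ now be a uniformizer of $F_v$. There is $a\in G(F_v)$ that is diagonalizable with eigenvalues $\varpi^{-1},1,\dots,1,\varpi$. At a nonsplit place this uses a hyperbolic plane in $V_v$, which exists because $n\ge3$. Let $X_+,X_-\in\fr s$ span the eigenlines of $\Ad a$ for the eigenvalues $\varpi^{-2}$ and $\varpi^2$, with $\langle X_+,X_-\rangle=1$. Put
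\[ c(x)=\langle\Ad(x)X_-,X_-\rangle. \]
Uniformly for $x\in K_v$, we have
\begin{equation}\label{eq:limit}
\varpi^{4k}\Ad(a^kxa^{-k})\longrightarrow c(x)\,\langle\,\cdot\,,X_+\rangle X_+\qquad(k\to\infty).
\end{equation}

If $x$ is not scalar, the function $u\mapsto c(u^{-1}xu)$ on $G$ is not identically zero. Indeed, over $\bar F_v$ the conjugates of $X_-$ are the rank one matrices $z\otimes\phi$ with $\phi(z)=0$. The corresponding value of the function is $-\phi(xz)\phi(x^{-1}z)$. This is nonzero for suitable $\phi$ when $z$ is not an eigenvector of $x$. So the function is nonzero almost everywhere on $K_v$. As there are finitely many classes to consider, there is $\kappa>0$ such that, for every nonscalar $x\in K_v$ of finite order, $|c(u^{-1}xu)|_v\ge\kappa$ for at least half of all $u\in K_v$. Averaging over right translation by $K_v$ shows that
\[ X'=\{g\in X:\ |c(x_v)|_v\ge\kappa\text{ for some }x\in K_g\} \]
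has measure at least $\theta/2$.

Fix an integer $J\ge2t/\theta$. Since $K_v$ is Zariski dense and $\fr s$ is absolutely irreducible, we can choose $u_1,\dots,u_J\in K_v$ such that the vectors $X_i=\Ad(u_i)X_+$ have two properties: any $t$ of them form a basis of $\fr s$, and $\langle X_i,X_j\rangle\ne0$ for $i\ne j$. Put $e_i=\langle\,\cdot\,,X_i\rangle X_i$. For any set $I$ of $t$ indices, the operators $e_i$ and $e_ie_j$ with $i\ne j$ in $I$ form a basis of $\End(\fr s)$. Moreover $\Tr(e_ie_j)=\langle X_i,X_j\rangle^2\ne0$.

These are open conditions. By \eqref{eq:limit} and compactness, we can fix $k$ so that the elements $g_i=u_ia^k$ have the following property. Whenever $\#I=t$ and $x_i\in K_v$ satisfy $|c(x_i)|_v\ge\kappa$ for $i\in I$, the operators $\Ad(g_ix_ig_i^{-1})$ generate the algebra $\End(\fr s)$, and the product of two distinct ones has nonintegral trace. They then generate an infinite group that acts absolutely irreducibly on $\fr s$. The Lie algebra of its Zariski closure is a nonzero invariant subspace, so the group is Zariski dense in $\mathrm{PGL}_n$. All choices so far depend only on $\theta$ and the fixed local data.

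Regard the $g_i$ as elements of $G(\A)$. The mean over $g\in X$ of the number of $i$ with $gg_i\in X'$ is at least $J\theta/2\ge t$. Hence there are $g\in G(\A)$, a set $I$ of $t$ indices, and $\gamma_i\in G(F)$ for $i\in I$, such that
\[ g^{-1}\gamma_ig=g_ix_ig_i^{-1},\qquad x_i\in K,\qquad|c(x_{i,v})|_v\ge\kappa. \]
The set $S=\{1\}\cup\{\gamma_i^{\pm1}:i\in I\}$ generates a group with Zariski dense image in $\mathrm{PGL}_n$. Therefore $\hat h(S)\ge c_n$.

On the other hand, away from $v$ the group generated by $S$ lies in the compact group $gKg^{-1}$. These places contribute to $h(S^m)$ an amount that is bounded independently of $m$. At $v$, the set $S$ is conjugate into the fixed compact set $\bigcup_ig_iK_vg_i^{-1}$. It follows that $\hat h(S)=O(1/d)$, with a constant that does not vary along the sequence. This is a contradiction for large $d$, and Proposition~\ref{prop:degree} is proved. \qed

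\section{A bound on the characters of types}

Here $(G,K)$ is fixed, and implied constants may depend on it and on the element $x$ below. The argument uses convolution powers of orbital measures, as Ragozin \cite{Ragozin} did for compact Lie groups.

\begin{proposition}\label{prop:char}
Let $x\in K_g$ be nonscalar and let $\epsilon>0$. Only finitely many twist classes of global types satisfy $|\Tr\tau(x)|\ge\epsilon\dim\tau$.
\end{proposition}

\begin{proof}
Write $x=g^{-1}\gamma g$ with $\gamma\in G(F)$. Put $G'=\mathrm{SU}(V)$ and $K_v'=K_v\cap G'(F_v)$. Since $G'$ is absolutely almost simple, the morphism
\[ w:G^{2k}\to G',\qquad(u_i,u_i')_{i\le k}\longmapsto\prod_{i=1}^k(u_i\gamma u_i^{-1})(u_i'\gamma^{-1}u_i'^{-1}) \]
is dominant for some $k$. It is therefore smooth on a dense open set $U$. The same is true over $F_v$ with $x_v$ in place of $\gamma$. Let $\mu_v$ be the image, under this latter map, of the probability Haar measure on $K_v^{2k}$. It is an absolutely continuous measure on $K_v'$. By Schur's lemma it acts on $\tau_v$ by the scalar
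\[ \bigl(|\Tr\tau_v(x_v)|/\dim\tau_v\bigr)^{2k}. \]
All these scalars are at most one. So if $|\Tr\tau(x)|\ge\epsilon\dim\tau$, then for every $v$, each irreducible constituent $\sigma$ of $\tau_v|_{K_v'}$ satisfies $\|\sigma(\mu_v)\|\ge\epsilon^{2k}$. By the Riemann--Lebesgue lemma, this confines $\sigma$ to a finite set for each $v$.

We show that for almost all $v$ it forces $\sigma=1$. For almost all $v$, the element $x_v$ is conjugate to $\gamma$ in $K_v$, and $G$, $G'$, $w$ and $U$ have good reduction. The complement of $U$ contains a proportion $O(1/q_v)$ of the points over the residue field. Each fibre of $w|_U$ has $O(q_v^{2kn^2-\dim G'})$ such points. By smoothness, the uniform measure on a residue class in $U$ maps to the uniform measure on a residue class in $K_v'$. Thus $\mu_v$ is the sum of a measure of mass $O(1/q_v)$ and a measure of density $O(1)$. The Plancherel formula gives
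\[ \|\sigma(\mu_v)\|=O\bigl(q_v^{-1}+(\dim\sigma)^{-1/2}\bigr). \]
For almost all $v$, the group $K_v'$ contains a subgroup $\SL_2(\fr o)$ whose upper unipotent subgroup normally generates $K_v'$. If $\sigma\ne1$, it contains a nontrivial character of this unipotent subgroup. The orbit of that character under the diagonal torus has at least $(q_v-1)/2$ elements, so $\dim\sigma\ge(q_v-1)/2$. Hence $\|\sigma(\mu_v)\|<\epsilon^{2k}$ for large $q_v$.

Thus the restriction of $\tau$ to $K'=\prod_vK_v'$ has a constituent in a fixed finite set. If two types $\tau$ and $\tau'$ share a constituent on $K'$, then $\mathrm{Hom}_{K'}(\tau,\tau')$ contains an eigenvector for the abelian group $K/K'=\det K$. So they are twists of one another.
\end{proof}

\section{Proof of main theorem}

\begin{proof}[Proof of Theorem~\ref{th:rigid}]
Suppose that $\rho$ exceeds the constant in \eqref{eq:crude}. Combine \eqref{eq:epssum}, \eqref{eq:crude} and \eqref{eq:countP} with the inequalities $N\ge nb/2$ and $n\le\rho$. This gives
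\[ \varepsilon(K)\le\cQ^{-1/16}\sum_{b\ge1}\bigl(C\rho^{-3/8}\bigr)^{nbd}. \]
For $\rho$ larger than an absolute constant, the sum is at most $\rho^{-nd/4}$. This proves (1).

For (2), consider the pairs with $\varepsilon(K)>\epsilon$. By (1), both $n$ and $\Delta^{1/d}$ are bounded. By Proposition~\ref{prop:degree}, so is $d$. Now \eqref{eq:epssum} and \eqref{eq:crude} give $\varepsilon(K)=O(\cQ^{-1/16})$, so $\cQ$ is bounded as well.

By Hermite's theorem there are only finitely many possibilities for $F$, for the set of places at which $K_v$ is not hyperspecial, and for $E$. The group $G$ is quasi-split at the finite places outside this set, so Landherr's classification leaves finitely many $G$. For a given $G$, the hyperspecial subgroups of $G(F_v)$ are conjugate under $G^{\mathrm{ad}}(F_v)$, and at every place there are finitely many classes of maximal compact subgroups. So the possible $K$ lie in finitely many $G^{\mathrm{ad}}(\A)$-orbits. By the finiteness of class numbers, each of these is a finite union of $G^{\mathrm{ad}}(F)$-orbits. This proves (2).
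\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By \eqref{eq:error} and Theorem~\ref{th:rigid}(2), only finitely many pairs $(G,K)$ occur in an exceptional triple. For each of them, \eqref{eq:mackey} gives
\[ \frac{m(\tau)}{\dim\tau}-M(K)=\sum_{g\in R}\frac1{\#K_g}\sum_{x\in K_g\smallsetminus\mu_E}\frac{\Tr\tau(x)}{\dim\tau}. \]
This sum has finitely many terms. By Proposition~\ref{prop:char}, its absolute value is at most $\epsilon M(K)$ outside finitely many twist classes of $\tau$.
\end{proof}

\end{document}
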